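\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\LL}{{\cal L}}
\newcommand{\A}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\begin{document}

\title{Nonexponential decay of injected carrier distributions
in a two-dimensional Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the many-body Hamiltonian the decay of an electron injected
into a state $|k\rangle$ of a weakly coupled two-dimensional Coulomb gas at
any fixed nonzero temperature. The excess occupation falls as
$\exp[-F(e^2t)]$, with $F$ given explicitly by the dynamically screened
interaction. The sum of the scattering-out and scattering-in rates is the
long-time slope of the exponent. The exponent begins as $t^2\ln(1/t)$,
however, and {\em the departure from exponential decay remains finite as the
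coupling tends to zero}. We also obtain the distribution into which the
injected peak spreads. The results are proved for a single band and for all
but a vanishing fraction of the states $|k\rangle$, in samples that may exceed
the screening length by any power of $\ln(1/e^2)$.
\end{abstract}
\maketitle

The time for which an electron stays in a momentum state of a quantum well
sets the width of tunneling resonances between parallel layers \cite{MUR} and
enters the interpretation of femtosecond optical measurements \cite{KNO}. In
clean samples this time is limited by Coulomb scattering from the other
carriers. These carriers are often semidegenerate, so that neither
low-temperature Fermi liquid theory nor classical statistics applies.

Sanborn, Hu, and Das Sarma \cite{SHD} showed from the Boltzmann equation that
a sharp peak injected into such a system decays as $e^{-\gamma t}$, where
$\gamma=\gamma_{\rm out}+\gamma_{\rm in}$ is the sum of the equilibrium
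scattering-out and scattering-in rates (see also Ref.\ \cite{KAD}). This rate
has been evaluated extensively in the random phase approximation (RPA)
\cite{RPA,GRA}. Whether the exponential law follows from the Hamiltonian is a
separate question. Confirming a prediction of Lukkarinen and Spohn \cite{LS},
Madsen, Nam, Spohn, and Tran \cite{MNST} recently proved it for the Green's
function of lattice fermions with a weak short-range interaction, in four or
more dimensions and for short kinetic times. In this letter we treat the
Coulomb interaction in two dimensions, for any number of lifetimes, and
determine the nonequilibrium distribution itself. Neither a kinetic equation
nor the RPA is assumed. We find a different decay law, which contains
$\gamma_{\rm out}+\gamma_{\rm in}$ as a limiting slope.

The reason can be seen by comparing three lengths: the thermal wavelength, the
screening length, and the mean free path. Let $\lambda$ be $e^2$ divided by
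the background dielectric constant. At fixed density and temperature the
screening length grows as $1/\lambda$, so it far exceeds the wavelength. The
scattering rate is then dominated by momentum transfers $q\sim\lambda$ and is
itself of order $\lambda$. {\em The mean free path is therefore comparable to
the screening length, however weak the interaction.} Successive collisions
overlap in time, whereas the Boltzmann equation takes them to be
instantaneous.

We consider spin-$\frac12$ electrons on a periodic square lattice of
$\ell\times\ell$ sites, with $\hbar$ and the lattice constant set to one:
\begin{equation}
H=H_0+V=\sum_p\xi_pc_p^\dagger c_p+\frac12\sum_{x,y}v(x-y)n_xn_y,\qquad
v(x)=\ell^{-2}\sum_{q\ne0}v_qe^{iq\cdot x}.\label{H}
\end{equation}
Momenta lie in the first Brillouin zone. Spin is summed in densities and is
fixed for the injected electron. The Coulomb interaction is
$v_q=2\pi\lambda/|q|$. We need only $0\le v_q=v_{-q}\le C\lambda/|q|$, so
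gates and form factors are allowed. The band energy $\xi_p$, measured from the
chemical potential, may be any smooth periodic function such that, for some
$0<\nu\le1$,
\begin{equation}
{\rm area}\,\{p:\ |\xi_{p+q}-\xi_p-E|\le\delta|q|\}\le C\delta^\nu
\quad\mbox{for all }q\ne0,\ E,\ \delta>0.\label{band}
\end{equation}
For nearest-neighbor hopping,
$\xi_{p+q}-\xi_p=4\sum_j\sin(q_j/2)\sin(p_j+q_j/2)$, and this holds with
$\nu=\frac12$ at every filling. We fix the band, the inverse temperature
$0<\beta<\infty$, and an arbitrary $A>0$, and take $\lambda$ small with
\begin{equation}
1\le\lambda\ell\le\ln^A(1/\lambda),\qquad 0\le\lambda t\le\ln^A(1/\lambda).
\label{range}
\end{equation}
Constants $C$ depend only on the fixed data, and $x\lesssim y$ means
$x\le Cy\ln^C(1/\lambda)$.

Let $\rho=e^{-\beta H}/Z$ be the interacting equilibrium state, with averages
$\av{\cdots}$. The subscript $0$ refers to the ideal gas. Injection prepares
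the state $c_k^\dagger\rho\,c_k/\av{c_kc_k^\dagger}$, which evolves under $H$.
Its occupation of $|p\rangle$, less the equilibrium value, is $\delta\!f(p,t)$.
We write $f_p=(e^{\beta\xi_p}+1)^{-1}$, $\bar f_p=1-f_p$, $u_p=\nabla\xi_p$,
and $\av g_w=2\beta\int f_p\bar f_p\,g(p)\,d^2p/(2\pi)^2$. The long-wavelength
dielectric function and the associated noise spectrum of the potential are
defined by
\begin{equation}
\epsilon(q,z)=1+v_q\Bigl\langle\frac{q\cdot u}{q\cdot u-z}\Bigr\rangle_w,
\qquad
S_q(\omega)=\frac{v_q}{\pi\beta\omega}\,
{\rm Im}\,\frac{-1}{\epsilon(q,\omega+i0)},\label{S}
\end{equation}
where $S_q$ includes any plasmon $\delta$-functions. From these we form
\begin{equation}
W_t(q)=\int d\omega\,S_q(\omega)
\frac{4\sin^2[(\omega-q\cdot u_k)t/2]}{(\omega-q\cdot u_k)^2},\qquad
\Gamma_t(x)=\ell^{-2}\sum_{q\ne0}W_t(q)\cos q\cdot x.\label{W}
\end{equation}
Our result is that, {\em throughout the range (\ref{range}) and for each
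$|q|\le\lambda^{3/4}$,}
\begin{eqnarray}
\delta\!f(k+q,t)&=&\bar f_k\,\ell^{-2}\sum_xe^{-iq\cdot x}\,
e^{\Gamma_t(x)-\Gamma_t(0)}+{\rm error},\label{main}\\
\av{c_k^\dagger c_k(t)}&=&f_k\,e^{-iE_kt}\,e^{-\Gamma_t(0)/2}+{\rm error},
\label{green}
\end{eqnarray}
{\em where the modulus of each error, averaged over $k$ in any disk of radius
$\lambda^{1/2}$, is $\lesssim\lambda^{\nu/40}$.} Here
$E_p=\xi_p+\ell^{-2}\sum_{q\ne0}v_q(\frac12-f_{p-q})$ is the Hartree-Fock
energy.

The derivation has four parts. We show that $\rho$ differs from the ideal
state by few excitations, that its long-wavelength fluctuations are Gaussian,
and that their effect on the injected electron is a phase. We then average
over this phase.

First, we bound the potential $\phi_x=\sum_yv(x-y)n_y$ in the state $\rho$.
The assumptions give $\sum_xv(x)=0$, $v_q\lesssim1$, and
\begin{equation}
|v(x)|\le\ell^{-2}\sum_qv_q\le C\lambda,\qquad
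\sum_xv(x)^2=\ell^{-2}\sum_qv_q^2\le C\lambda^2\ln\ell.\label{v}
\end{equation}
Let $X=\pm\phi_x/\lambda=\sum_yX_yn_y$. As a function of $r\in[0,1]$, the
product $e^{rX}e^{-r\beta H}$ has the generator $X-\beta e^{rX}He^{-rX}$. The
Hermitian part of $e^{rX}He^{-rX}$ is $H$ with its hopping amplitudes
multiplied by $\cosh r(X_y-X_{y'})$. This changes $H$ by at most
$C\sum_yX_y^2\lesssim1$ in norm. The anti-Hermitian part contributes only
unitary factors to the Trotter product. H\"older's inequality for traces
therefore gives ${\rm Tr}\,e^Xe^{-\beta H}\le e^{C_1}{\rm Tr}\,e^{X-\beta H}$
with $C_1\lesssim1$. Applying the Golden-Thompson inequality to the last
trace, the Peierls-Bogoliubov inequality to $Z$, and then the Schwarz
inequality, we obtain
\begin{equation}
\av{e^X}\le e^{C_1}\av{e^{2X}}_0^{1/2}\,
\av{e^{-2\beta(V-\av V_0)}}_0^{1/2}.\label{GT}
\end{equation}

In the ideal gas the site occupations form a determinantal process. For
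$|z|\le2$,
\[
\av{e^{zX}}_0=\det[1+f(e^{zX}-1)]
\le\exp\Bigl[\av{n_x}_0\sum_y(e^{zX_y}-1)\Bigr]\le\ell^C,
\]
where the determinant is on the one-particle space and we used $\sum_yX_y=0$.
Call a configuration good if $|\phi_x|\le b\equiv\lambda\ln^2\ell$ for all
$x$. The others have total probability at most $\ell^Ce^{-\ln^2\ell}$. Since
$v_q\ge0$, $V$ is a convex function of the occupations, with gradient $\phi$.
Let $\tilde V$ be the maximum of its tangent planes at good configurations.
Then $\tilde V\le V$, with equality on good configurations, and both are
bounded by a power of $\ell$. Hence $\av{V-\tilde V}_0\le1$. Changing one
occupation changes $\tilde V$ by at most $b$. For any such function of a
determinantal process on $n$ points, Pemantle and Peres \cite{PP} proved that
a deviation greater than $r$ from the mean has probability at most
$5\exp(-r^2/48nb^2)$. Here $nb^2=2\ell^2b^2\lesssim1$, so Eq.\ (\ref{GT})
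yields $\ln\av{e^X}\lesssim1$.

It follows that $\av{|\phi_x|^{1/r}}^r\lesssim\lambda/r$, uniformly for
$0<r\le\frac12$. Equation (\ref{v}) also gives the operator bound
$\|\phi_x\|\lesssim1$. The Araki-Lieb-Thirring inequality \cite{ALT} converts
these into a bound on Schatten norms,
\begin{equation}
\|\phi_x\rho^r\|_{1/r}\le\av{|\phi_x|^{1/r}}^r\lesssim
\zeta(r)\equiv\min(1,\lambda/r),\qquad
\int_0^{1/2}\zeta(r)\,dr\lesssim\lambda.\label{zeta}
\end{equation}

To count excitations we use the representation of Araki and Wyss \cite{AW},
\[
c_p=\bar f_p^{1/2}a_p+f_p^{1/2}b_p^\dagger,\qquad
\N=\sum_p(a_p^\dagger a_p+b_p^\dagger b_p),\qquad
\hat H=\sum_p\xi_p(a_p^\dagger a_p-b_p^\dagger b_p)+V,
\]
where $a$ and $b$ are fermions with vacuum $\Omega_0$. For electron operators
$Y$, the map $Y\rho_0^{1/2}\mapsto Y\Omega_0$ is unitary from the
Hilbert-Schmidt operators onto this Fock space, and we identify the two. If
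$r_0+\cdots+r_j=\frac12$, then
\begin{equation}
\rho^{r_0}Y_1\rho^{r_1}\cdots Y_j\rho^{r_j}=(Z_0/Z)^{1/2}
e^{-r_0\beta\hat H}Y_1e^{-r_1\beta\hat H}\cdots Y_je^{-r_j\beta\hat H}\Omega_0.
\label{string}
\end{equation}
The case $j=0$ is the equilibrium vector $\Omega=\rho^{1/2}$. For $d=a_p$ or
$b_p$, with $e_d=\xi_p$ or $-\xi_p$ respectively, Duhamel's formula reads
\begin{equation}
d\,e^{-s\hat H}=e^{-s(\hat H+e_d)}d-\int_0^sds'\,
e^{-s'(\hat H+e_d)}[d,V]\,e^{-(s-s')\hat H}.\label{pull}
\end{equation}
In (anti)commutators with electron operators, $a_p$ acts as
$\bar f_p^{1/2}c_p$ and $b_p$ acts as $f_p^{1/2}c_p^\dagger$.

In $d_1\cdots d_m\Omega$, move each $d_i$ to the right with Eq.\ (\ref{pull})
until it annihilates $\Omega_0$. The result is a finite sum of integrals of
vectors (\ref{string}), with bounded scalar weights. In each term the $m$
labels are divided among $Y_1,\ldots,Y_j$, and $Y_i$ is the repeated
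(anti)commutator of $V$ with the operators $c$ or $c^\dagger$ carrying its
labels. To bound the root sum of squares over all labels, we may drop the
weights and pass to site labels by Parseval's identity. Now
\[
[c_x,V]=c_x[\phi_x-v(0)/2],\quad
[c_x^\dagger,V]=-c_x^\dagger[\phi_x+v(0)/2],\quad
[c_y,\phi_x]=v(x-y)c_y.
\]
Each $Y_i$ thus consists of a bounded number of terms of two kinds. One is a
bounded operator times $\phi_x$, with all labels at $x$. The other is a
bounded operator times $v(x-y)$, with labels occupying exactly the sites $x$
and $y$. By Eqs.\ (\ref{v}) and (\ref{zeta}),
$\sum_{\rm labels}\|Y_i\rho^r\|_{1/r}^2\lesssim\ell^2\zeta(r)^2$. H\"older's
inequality bounds the norm of (\ref{string}) by
$\prod_i\|Y_i\rho^{r_i}\|_{1/r_i}$, and each integration over $r_i$ gives a
factor $\lesssim\ell\lambda\lesssim1$. The sum of
$\|d_1\cdots d_m\Omega\|^2$ is the $m$th factorial moment of $\N$. Therefore
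\begin{equation}
\|\N^m\Omega\|\lesssim1\quad\mbox{for every fixed }m.\label{N}
\end{equation}

Equation (\ref{N}) lets us estimate operators as if the gas were ideal. We
write $Y=O(\alpha)$ if for each $m$ there is an $m'$, independent of
$\lambda$, such that $\|(\N+1)^mY(\N+1)^{-m'}\|\lesssim\alpha$, and likewise
for $Y^\dagger$. Such bounds multiply, and they imply
$\|Y\Omega\|\lesssim\alpha$. For vectors and numbers, $O(\alpha)$ refers to
the norm. Colons will denote normal ordering of $a$ and $b$. For a
normal-ordered polynomial $Y$ of bounded degree in $c$ and $c^\dagger$, let
$|Y|$ be the root sum of squares of its antisymmetrized coefficients. The
Schwarz inequality gives $Y=O(|Y|)$.

The basic estimate is
\begin{equation}
|[V,Y]|\lesssim\lambda|Y|.\label{VY}
\end{equation}
It holds when $Y$ has degree at most three, or has degree four and no
component of zero total momentum. To prove it, write $V$ as a constant plus
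$\sum_p(E_p-\xi_p)\wick{c_p^\dagger c_p}+\wick V$. The second term obeys
Eq.\ (\ref{VY}) because $|E_p-\xi_p|\le C\lambda$. For $\wick V$ we use Wick's
theorem, in which all contraction weights are bounded. A single contraction
replaces one operator of $Y$ by three. The coefficient is $\ell^{-2}v_q$ and
two momenta are free, so this map has norm at most
$C(\ell^{-2}\sum_qv_q^2)^{1/2}\lesssim\lambda$. A triple contraction is a map
of the transposed form and has the same bound. A double contraction is a
matrix between pairs of equal total momentum. If the contracted operators of
$V$ belong to different densities, its row and column sums are at most
$C\ell^{-2}\sum_qv_q\le C\lambda$. If they belong to the same density, the
commutator supplies the weight $f_p-f_{p+q}$. Every matrix element is then at
most $C\ell^{-2}v_q|q|\le C\lambda\ell^{-2}$, and the same bound results. The
fourfold contraction vanishes by momentum conservation.

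We also have $\|\rho^rY\rho^{1/2-r}\|_2\le
\max(\|Y\Omega\|,\|Y^\dagger\Omega\|)$, by H\"older's inequality in the
eigenbasis of $\rho$. Together with Eqs.\ (\ref{pull}) and (\ref{VY}), this
shows that any normalized linear combination $d$ of the $a_p$ and $b_p$
satisfies
\begin{equation}
\|d\,\Omega\|\lesssim\lambda.\label{dO}
\end{equation}

Second, we turn to the long-wavelength fluctuations. Put $K=\lambda^{-1/10}$
and call $q$ soft if $0<|q|\le\lambda K$. There are $\lesssim K^2$ soft
momenta. Define
\[
B_q(g)=\ell^{-1}\sum_pg(p+q/2)\,c_p^\dagger c_{p+q},\qquad B_q=B_q(1),
\]
with spin summed, so that $B_q(g)^\dagger=B_{-q}(g^*)$. We call
$X=\sum_{\rm soft}B_q(h_q)$ a {\em soft field} if the derivatives of $h_q$ of
order $j=0,1,2$ are $\lesssim K^j\alpha_q$, with $\sum_q\alpha_q^2\lesssim1$.
Then $|X|\lesssim1$, while the one-particle matrix of $X$ has norm
$\lesssim\ell^{-1}\sum_q\alpha_q\lesssim\lambda K$. Write $X=X^++X^0+X^-$,
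where the three parts change $\N$ by $2$, $0$, and $-2$. We have
$X^0=O(\lambda K)$ and, since fermion operators are bounded,
$\|X^\pm(\N+1)^{-1/2}\|\lesssim1$. For Hermitian $X$ and real $|z|\le1$,
\begin{equation}
e^{izX}=O(1),\qquad [e^{izX},Y]=O(\lambda K|Y|),\qquad
\|[e^{izX},d]\|\lesssim\lambda K.\label{soft}
\end{equation}
For the first relation, note that in a normalized state evolving under
$e^{izX}$ the mean of $(\N+1)^m$ changes at a rate $\lesssim$ the mean of
$(\N+1)^{m-1/2}$. Its $2m$th root thus grows at a rate $\lesssim1$. The second
follows from $|[X,Y]|\lesssim\lambda K|Y|$, which holds because a single
contraction involves the one-particle matrix and a double contraction has
weight $|f_p-f_{p+q}|\le C\lambda K$. The third involves only a single
contraction.

Let $M_qg=g+v_q\av g_w$ and $(g,h)_q=\beta^{-1}\av{g^*M_q^{-1}h}_w$. With the
weight $w$, the operator $M_q$ is Hermitian and
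$1\le M_q\le\epsilon_q\equiv1+v_q\av1_w\lesssim1$. We claim that every
Hermitian soft field is Gaussian, with a screened variance:
\begin{equation}
\av{e^{iX}}=e^{-\sigma^2/2}+O(\lambda K^3),\qquad
\sigma^2=\sum_{\rm soft}(h_q,h_q)_q.\label{gauss}
\end{equation}
To show this, let $g_q=M_q^{-1}h_q=h_q-v_q\av{h_q}_w/\epsilon_q$. Then
$Y=\sum B_q(g_q)$ is also a Hermitian soft field, and
\[
Y^-=\ell^{-1}\sum_{q,p}g_q(p+q/2)(f_p\bar f_{p+q})^{1/2}\,b_pa_{p+q}.
\]
We evaluate $b_pa_{p+q}\Omega$ by two applications of Eq.\ (\ref{pull}).

Consider the terms with two separate commutators $[c_p^\dagger,V]$ and
$[c_{p+q},V]$. For each $q$ they are summed over $p$ against a function whose
derivatives up to second order are $\lesssim K^2\alpha_q$. In two dimensions
the Fourier coefficients of such a function have absolute sum
$\lesssim K^2\alpha_q$. Passing to site labels and using H\"older's inequality
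with Eq.\ (\ref{zeta}), we bound these terms by
$\sum_q\ell^{-1}\ell^2\lambda^2K^2\alpha_q\lesssim\lambda K^3$. The remaining
term of $b_pa_{p+q}\Omega$ is
\[
-(f_p\bar f_{p+q})^{1/2}\int_0^{\beta/2}ds\,e^{s(\xi_p-\xi_{p+q})}
\rho^{s/\beta}\,\{c_p^\dagger,[c_{p+q},V]\}\,\rho^{1/2-s/\beta},
\]
in which
\[
\{c_p^\dagger,[c_{p+q},V]\}=\ell^{-1}v_qB_q
-\ell^{-2}\sum_{q'}v_{q'}c_{p-q'}^\dagger c_{p+q-q'}.
\]
After the sum over $p$, the exchange part contributes $O(\lambda\alpha_q)$ by
Eq.\ (\ref{v}). In the direct part we may move $\rho^{s/\beta}$ through $B_q$
at a cost $O(\lambda K)$, since $[H,B_q]=O(\lambda K)$. Replacing the sum over
$p$ by an integral, and $p+q$ by $p$ in the thermal factors, costs
$O(\lambda K\alpha_q)$. Thus
\[
Y^-\Omega=-\frac12\sum_qv_q\av{g_q}_wB_q\Omega+O(\lambda K^3)
=-\frac12(X-Y)\Omega+O(\lambda K^3).
\]
Single contractions again cost $\lambda K$, so
$[Y^-,X]=\av{YX}_0+O(\lambda K)=\sigma^2+O(\lambda K)$. In $\av{Ye^{izX}}$ we
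now let $Y^+$ act to the left, commute $Y^-$ to the right, and drop $Y^0$.
With Eq.\ (\ref{soft}) this gives
\[
\av{Ye^{izX}}=-\av{(X-Y)e^{izX}}+iz\sigma^2\av{e^{izX}}+O(\lambda K^3).
\]
Hence $(\partial_z+z\sigma^2)\av{e^{izX}}=O(\lambda K^3)$, which integrates to
Eq.\ (\ref{gauss}).

Third, we solve the equation of motion. Let $\LL=i[H,\,\cdot\,]$ and
$D=\LL-\partial_t$. Equilibrium is stationary, so $e^{t\LL}$ preserves
$\|Y\Omega\|$ for electron operators $Y$. Any family $\Psi_t$ of such
operators therefore obeys
\begin{equation}
\|(e^{t\LL}\Psi_0-\Psi_t)\Omega\|\le\int_0^tdt'\,\|(D\Psi_{t'})\Omega\|.
\label{duh}
\end{equation}
Let $\Delta$ be the set of momenta in a disk of radius $\lambda^{1/2}$, let
$u_0$ be the velocity at its center, and form the wave packet
$\psi_t=|\Delta|^{-1/2}\sum_{p\in\Delta}e^{-iE_pt}c_p$. Since
$[c_p,H]=E_pc_p+\ell^{-1}\sum_qv_q\wick{B_qc_{p-q}}$,
\begin{equation}
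D\psi_t=-i\ell^{-1}|\Delta|^{-1/2}\sum_{q\ne0}\sum_{p\in\Delta}
v_qe^{-iE_pt}\,\wick{B_qc_{p-q}}.\label{Dpsi0}
\end{equation}
For soft $q$ we shift $p$ by $q$. Restoring the boundary of $\Delta$ makes a
relative error $\lesssim(|q|/\lambda^{1/2})^{1/2}\le\lambda^{1/5}$ in the
coefficient norm. Replacing $E_{p+q}-E_p$ by $q\cdot u_0$ makes one
$\lesssim t|q|\lambda^{1/2}\lesssim\lambda^{2/5}$. Removing the colons from
the soft terms costs $O(\lambda^2K)$. Thus
\begin{equation}
D\psi_t=-i\Phi_t\psi_t-iJ_t+O(\lambda^{6/5}),\qquad
\Phi_t=\ell^{-1}\sum_{\rm soft}v_qe^{-iq\cdot u_0t}B_q,\label{Dpsi}
\end{equation}
where $-iJ_t$ is the part of Eq.\ (\ref{Dpsi0}) with $|q|>\lambda K$. Both
$\Phi_t$ and $J_t$ are $O(\lambda)$.

For a soft field, Wick's theorem gives
\begin{equation}
\LL\sum_qB_q(h_q)=\sum_qB_q(\A_qh_q)+R+R',\qquad
\A_qh=-iM_q\,(q\cdot u)h.\label{vlasov}
\end{equation}
Here $\A_q$ is the linearized Vlasov operator. It comes from $H_0$ and from
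the double contraction with a single density of $\wick V$, which is
$iv_qB_q\,\ell^{-2}\sum_p(f_{p+q}-f_p)h_q(p+q/2)$. The bilinear remainder $R'$
contains the errors from expanding these two terms in $q$ and from replacing
the sum by an integral. It also contains the self-energy and exchange terms,
which have coefficient norm $\lesssim\lambda|q|\alpha_q$. Altogether
$|R'|\lesssim\lambda^2K$. The single contractions give
\begin{equation}
R=i\ell^{-3}\sum_{q,q',p,p'}v_{q'}
\bigl[h_q(p-q'+\tfrac q2)-h_q(p+\tfrac q2)\bigr]\,
\wick{c_{p'}^\dagger c_{p'+q'}c_p^\dagger c_{p+q-q'}},\label{R}
\end{equation}
with $|R|\lesssim\lambda$.

We remove $\Phi_t$ from Eq.\ (\ref{Dpsi}) by the unitary operator
$U_t=e^{-i\theta_t}$, where
\begin{equation}
\theta_t=\sum_{\rm soft}B_q(h_q),\qquad
h_q=\ell^{-1}v_q\int_0^tdt'\,e^{-iq\cdot u_0t'}e^{(t-t')\A_q}1.\label{theta}
\end{equation}
To check that $\theta_t$ is a soft field, note that $\A_q$ is anti-Hermitian
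for $(\cdot,\cdot)_q$. Hence $g=e^{t\A_q}1$ has $\av{|g|^2}_w\lesssim1$. It
solves $\partial_tg=-i(q\cdot u)g-iv_q\av{(q\cdot u)g}_w$, whose last term is
independent of $p$ and is $O(\lambda)$. Integrating this equation shows that
the $j$th derivatives of $g$ are $\lesssim K^j$. So $\theta_t$ is a Hermitian
soft field with $\alpha_q=1/\ell|q|$, and
$|\partial_th_q|\lesssim\lambda K\alpha_q$. By construction
$D\theta_t=-\Phi_t+R+R'$. Equation (\ref{soft}) gives
$DU_t=-iU_tD\theta_t+O(\lambda^2K)$, and therefore
\begin{equation}
D(U_t\psi_t)=-iU_t(J_t+R\psi_t)+O(\lambda^{6/5}).\label{DU}
\end{equation}

The terms $J_t$ and $R$ are too large to be dropped over a time $1/\lambda$,
but they oscillate rapidly. Each of their monomials contains a pair
$c_{p'}^\dagger c_{p'+q'}$, where $q'$ is the momentum carried by the
interaction, and has a coefficient independent of $p'$. Its frequency under
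$H_0$ is $\xi_{p'}-\xi_{p'+q'}$ plus a term independent of $p'$. For $J_t$ we
include in that term the effect of $-\partial_t$ on $e^{-iE_pt}$. The
frequency varies by at most $C|q'|/\ell$ across a cell of the momentum grid.
By Eq.\ (\ref{band}), the fraction of $p'$ for which its modulus is below
$\eta$ is at most
\begin{equation}
C(\eta/|q'|+1/\ell)^\nu.\label{frac}
\end{equation}

For $J_t$ we choose $\eta=\lambda K^{1/2}$. The slow monomials then have total
coefficient norm $\lesssim\lambda K^{-\nu/4}$. Dividing each of the others by
$i$ times its frequency defines a polynomial $Y_J$ with
$|Y_J|\lesssim K^{-1/2}$. By Eq.\ (\ref{VY}),
$DY_J=J_t+O(\lambda K^{-\nu/4})$.

In $R$, the terms with $|q'|\le\lambda K^4$ have coefficient norm
$\lesssim\lambda^2K^5=\lambda^{3/2}$, because the bracket in Eq.\ (\ref{R}) is
$\lesssim|q'|K\alpha_q$. For the rest we choose $\eta=\lambda K^2$. The slow
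monomials have norm $\lesssim\lambda K^{-\nu}$. The same division defines
$Y_R$, with $|Y_R|\lesssim K^{-2}$ and
$|\partial_tY_R|\lesssim\lambda K^{-1}$. Every term of $Y_R$ carries a total
momentum $q\ne0$, so Eq.\ (\ref{VY}) applies and
$DY_R=R+O(\lambda K^{-\nu})$.

Now take $\Psi_t=U_t(\psi_t+iY_J+iY_R\psi_t)$. Since $DU_t$ and $D\psi_t$ are
$O(\lambda)$, Eq.\ (\ref{DU}) gives $D\Psi_t=O(\lambda K^{-\nu/4})$. Equation
(\ref{duh}) then yields
\begin{equation}
(e^{t\LL}\psi_0)\,\Omega=e^{-i\theta_t}\psi_t\,\Omega+O(\lambda^{\nu/40}).
\label{eik}
\end{equation}

Fourth, we extract the distribution. Translation by $x$ multiplies $c_p$,
$a_p$, and $b_p^\dagger$ by $e^{ip\cdot x}$, and it leaves $\Omega$ and $\N$
unchanged. Let $\Xi_q$ be the component of $\Xi=U_t\Omega$ that it multiplies
by $e^{iq\cdot x}$. By Eqs.\ (\ref{dO}) and (\ref{soft}), we may drop the $a$
part of $\psi_t$ in Eq.\ (\ref{eik}) and move the $b^\dagger$ part to the left
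of $U_t$. Resolving both sides into orthogonal momentum components gives
\begin{equation}
\chi_p\equiv c_p(t)\Omega=\sum_{p'\in\Delta}f_{p'}^{1/2}e^{-iE_{p'}t}\,
b_{p'}^\dagger\Xi_{p-p'}+\varepsilon_p,\qquad
|\Delta|^{-1}\sum_{p\in\Delta}\|\varepsilon_p\|^2\lesssim\lambda^{\nu/20}.
\label{chi}
\end{equation}
For $d=a_k$ or $b_k$ we have $\|d\,\Xi\|\lesssim\lambda K$ and
$\|(\N+1)d\,\Xi\|\lesssim1$. If we anticommute $d$ through the $b^\dagger$ in
Eq.\ (\ref{chi}), the term in which it reaches $\Xi_{p-p'}$ thus has norm at
most $\|(\N+1)^{1/2}d\,\Xi\|\lesssim(\lambda K)^{1/2}$. For $k,p\in\Delta$,
therefore,
\begin{equation}
a_k\chi_p\simeq0,\qquad b_k\chi_p\simeq f_k^{1/2}e^{-iE_kt}\,\Xi_{p-k},
\label{ab}
\end{equation}
where $\simeq$ allows an error
$\lesssim\|\varepsilon_p\|+(\lambda K)^{1/2}$.

The operator $\tilde c_k=f_k^{1/2}a_k^\dagger-\bar f_k^{1/2}b_k$ anticommutes
with every $c$ and $c^\dagger$, and hence with $c_p(t)$. By Eq.\ (\ref{dO}),
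the normalized injected state is $f_k^{-1/2}\tilde c_k\Omega+O(\lambda)$. Its
occupation of $|p\rangle$ at time $t$ is, up to $O(\lambda)$,
\[
f_k^{-1}\|\tilde c_k\chi_p\|^2\simeq
\|\chi_p\|^2+(\bar f_k/f_k)\|b_k\chi_p\|^2,
\]
since the omitted terms are bounded by $C\|a_k\chi_p\|$. The first term on the
right is the equilibrium occupation. Using Eq.\ (\ref{ab}) here and in the
scalar product of $c_k\Omega$ with $\chi_k$, we find
\begin{equation}
\delta\!f(k+q,t)\simeq\bar f_k\|\Xi_q\|^2,\qquad
\av{c_k^\dagger c_k(t)}\simeq f_ke^{-iE_kt}\av{e^{-i\theta_t}}.\label{df}
\end{equation}
For $|q|\le\lambda^{3/4}$, the condition $k+q\in\Delta$ excludes only a
fraction $O(\lambda^{1/4})$ of the disk. Let $\theta_t(x)$ be the translate of
$\theta_t$, which has $e^{iq\cdot x}h_q$ in place of $h_q$. Then
$\|\Xi_q\|^2=\ell^{-2}\sum_xe^{-iq\cdot x}
\av{e^{i\theta_t}e^{-i\theta_t(x)}}$. By Eq.\ (\ref{soft}) the two
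exponentials may be combined at a cost $O(\lambda K)$, and
Eq.\ (\ref{gauss}) gives
\begin{equation}
\av{e^{i\theta_t}e^{-i\theta_t(x)}}=
\exp\Bigl[-\sum_{\rm soft}(1-\cos q\cdot x)(h_q,h_q)_q\Bigr]+O(\lambda K^3).
\label{UU}
\end{equation}

It remains to identify the exponent. The equation $(i\A_q-z)g=1$ is solved by
$g=[\epsilon(q,z)(q\cdot u-z)]^{-1}$, and $M_q^{-1}1=1/\epsilon_q$. Hence
\begin{equation}
v_q^2\,\bigl(1,(i\A_q-z)^{-1}1\bigr)_q
=\frac{v_q}{\beta z}\Bigl[\frac1{\epsilon_q}-\frac1{\epsilon(q,z)}\Bigr]
=\int d\omega\,\frac{S_q(\omega)}{\omega-z}.\label{res}
\end{equation}
Thus $S_q$ is the spectral measure of $i\A_q$ in the vector $v_q1$, and its
total weight is $v_q(1-1/\epsilon_q)/\beta$. By Eq.\ (\ref{theta}),
$(h_q,h_q)_q$ equals $\ell^{-2}W_t(q)$ with $u_0$ in place of $u_k$. Restoring
$u_k$ changes the exponent by $O(K\lambda^{1/2})$.

To extend the sum to all $q$ we use
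\begin{equation}
W_t(q)\le Cv_q^2t^2(1+\lambda t)^2(t|q|)^{-\nu/2}.\label{tail}
\end{equation}
This is immediate for $t|q|\le1$. Otherwise put $\eta=(|q|/t)^{1/2}$. Let
$y(p)=i/[q\cdot(u_p-u_k)]$ where the denominator exceeds $\eta$ in modulus,
and $y=0$ elsewhere. The limit of small momentum transfer in
Eq.\ (\ref{band}) bounds the excluded area by $C(\eta/|q|)^\nu$. Also,
$\A_q$ differs from $-iq\cdot u$ by an operator of norm at most $C\lambda$.
So $1-(\A_q+iq\cdot u_k)y$ has norm at most
$C[(\eta/|q|)^{\nu/2}+\lambda/\eta]$. The $(\cdot,\cdot)_q$ norm of
$\int_0^te^{t'(\A_q+iq\cdot u_k)}1\,dt'$ is then at most $C/\eta$ plus $t$
times this quantity, which proves Eq.\ (\ref{tail}). The momenta
$|q|>\lambda K$ consequently contribute $O(K^{-\nu/2})$ to $\Gamma_t$.
Equations (\ref{gauss}), (\ref{df}), and (\ref{UU}) now give
Eqs.\ (\ref{main}) and (\ref{green}), and the derivation is complete.

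Let us now examine the injected peak in a large sample. Take
$v_q=2\pi\lambda/|q|$, fix $s=\lambda t$, and let $\lambda\to0$ with
$\lambda\ell\to\infty$ within the range (\ref{range}). With $q=\lambda Q$, the
sum $\Gamma_t(0)$ is a Riemann sum for
\begin{equation}
F(s)=\int\frac{d^2Q}{(2\pi)^2}\int d\omega\,S_Q(\omega)\,
\frac{4\sin^2[(\omega-Q\cdot u_k)s/2]}{(\omega-Q\cdot u_k)^2},\label{F}
\end{equation}
where $S_Q$ is formed with $v_Q=2\pi/|Q|$. The sums converge by
Eq.\ (\ref{tail}) and the bound $W_t\le t^2v_q/\beta$. Omitting $\Gamma_t(x)$
from Eq.\ (\ref{main}) at $q=0$ costs at most $\ell^{-2}\sum_x|\Gamma_t(x)|$.
By Parseval's identity this is at most
$[\Gamma_t(0)s^2/\beta\lambda\ell]^{1/2}$, which tends to zero. Thus, outside
a vanishing fraction of the states $|k\rangle$,
\begin{equation}
\delta\!f(k,t)-(1-f_k)\,e^{-F(\lambda t)}\longrightarrow0.\label{peak}
\end{equation}
{\em The coupling sets the unit of time and has no effect on the shape of the
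decay curve.}

This curve is not an exponential. Let $\kappa_0=2\pi\av1_w$, so that
$q_s=\lambda\kappa_0$ is the screening wave vector. The spectrum $S_Q$ has
weight $2\pi\kappa_0/[\beta|Q|(|Q|+\kappa_0)]$ and lies in
$|\omega|\le C(1+|Q|)$. For $|Q|\le1/s$ and small $s$, the last factor in
Eq.\ (\ref{F}) differs from $s^2$ by at most $Cs^3(1+|Q|)$. By
Eq.\ (\ref{tail}), larger $Q$ contribute at most $Cs^2$. Hence
\begin{equation}
\bigl|F(s)-(\kappa_0/\beta)\,s^2\ln(1/s)\bigr|\le Cs^2\qquad(s\to0).
\label{short}
\end{equation}
The initial decay rate on the scale $1/\lambda$ is zero.

The rate of Ref.\ \cite{SHD} appears at the opposite end. For a unit vector
$\hat e$ at angle $\varphi$, put $y=\hat e\cdot u_k$,
$G(z)=2\pi\av{(\hat e\cdot u-z)^{-1}}_w$, and $\kappa(z)=\kappa_0+zG(z)$.
Suppose that, for $0<\eta\le1$, ${\rm Im}\,G(y+i\eta)\ge1/C$ and
$1+|G(y+i\eta)|\le G_*(\varphi)$, where $G_*^4$ is integrable. This holds for
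nearest-neighbor hopping whenever $|\sin k_1|,|\sin k_2|<1$ \cite{VH}. Then
\begin{equation}
\gamma\equiv\lambda\lim_{s\to\infty}\frac{F(s)}s
=\frac{\lambda}{\pi\beta}\int_0^{2\pi}d\varphi\,
\frac{\arg\kappa(y+i0)}{y}.\label{gamma}
\end{equation}
To see this, write $F(s)=\int m(dx)\,4\sin^2(xs/2)/x^2$, where the positive
measure $m$ is the distribution of $x=\omega-Q\cdot u_k$ in Eq.\ (\ref{F}).
By Eq.\ (\ref{res}), with $z=y+i\eta/Q$,
\[
\int\frac{\eta\,m(dx)}{x^2+\eta^2}=\frac1{2\pi\beta}\int d\varphi
\int_0^\infty dQ\;{\rm Im}\,\frac1z
\Bigl[\frac1{Q+\kappa_0}-\frac1{Q+\kappa(z)}\Bigr].
\]
The integrand equals
$-(Q+\kappa_0)^{-1}{\rm Im}\,[N+Q(N+z)/\kappa_0]^{-1}$, where
$N(z)=-\kappa_0/G(z)-z$. The Schwarz inequality gives ${\rm Im}\,N\ge0$ in the
upper half plane, so ${\rm Im}\,z\,{\rm Im}\,N$ increases with
${\rm Im}\,z$. Our conditions on $G$ give ${\rm Im}\,N\ge1/CG_*^2$ for
${\rm Im}\,z\le1/CG_*^2$, and hence
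$1/{\rm Im}\,N\le CG_*^4(1+{\rm Im}\,z)$ in general. The integrand is then at
most $CG_*^4Q^{-1/2}(1+Q)^{-3/2}$ for all $\eta\le1$. We may therefore let
$\eta\to0$ inside the integral, and the result is $\gamma/2\lambda$, with
$\gamma$ given by the right side of Eq.\ (\ref{gamma}). By Loomis's theorem
\cite{LOO}, $m([-x,x])/2x\to\gamma/2\pi\lambda$. Rescaling $x$ by $1/s$ in the
integral for $F$ then gives Eq.\ (\ref{gamma}).

In Ref.\ \cite{SHD} the two rates are integrals of the transition
probabilities $P(q,\pm\omega)$, weighted by $1-f_{k-q}$ and $f_{k-q}$. For
$q\sim\lambda$ both RPA probabilities reduce to $2\pi S_q(q\cdot u_k)$, and
the weights add up to one. Equation (\ref{gamma}) is thus the weak-coupling
value of $\gamma_{\rm out}+\gamma_{\rm in}$. This confirms from the
Hamiltonian that the long-time slope exceeds $\gamma_{\rm out}$ by the factor
$(1-f_k)^{-1}$. More generally, the Boltzmann equation for these small
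transfers is solved by Eq.\ (\ref{main}) with $W_t(q)$ replaced by
$2\pi tS_q(q\cdot u_k)$. Equation (\ref{short}) shows that the error of this
replacement does not vanish with $\lambda$.

A rough estimate indicates where the difference matters. The crossover occurs
at $t\sim1/q_su$, where $u$ is a typical carrier speed, and there
$F\sim\lambda k_BT/q_su^2$. In a nearly parabolic band of mass $m^*$ whose
lowest states are appreciably occupied, $q_s\sim m^*\lambda$, so
$F\sim k_BT/m^*u^2$. A strongly degenerate gas therefore reaches the
exponential regime before much decay has occurred. In a semidegenerate gas the
two times are comparable. The line shape, which is the Fourier transform of
Eq.\ (\ref{green}), is then appreciably non-Lorentzian. Equation (\ref{main})
also shows that the weight lost from the peak stays within a distance of order
$q_s$ from $k$. An experiment must resolve this scale to observe the decay.

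Finally, the picture of a random phase accumulated along the trajectory is an
old one. It underlies the theory of dephasing by thermal noise \cite{DEP} and
the Bloch-Nordsieck treatment of hot gauge plasmas, where Blaizot and Iancu
\cite{BI} found nonexponential damping. Exponentials like Eq.\ (\ref{green})
are used in the finite-temperature cumulant approximation \cite{KR}, and
Budkov \cite{BUD} has studied eikonal attenuation by a classical Gaussian
Coulomb potential in ionic media. A golden-rule rate linear in $e^2$ was found
for graphene in Ref.\ \cite{GRA}. Those works adopt the Gaussian field, the
resummation, or the golden rule as an approximation. Here the Gaussian
statistics, the screening, and the phase approximation are all proved for one
closed system of identical electrons. The proof concerns the joint limit
(\ref{range}) and does not cover $\ell\to\infty$ at fixed $\lambda$. Its error
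bound is not intended as a numerical estimate at the couplings of actual
quantum wells.

In conclusion, a peak injected into a weakly coupled two-dimensional Coulomb
gas spreads according to Eq.\ (\ref{main}) and decays according to
Eq.\ (\ref{peak}). The sum of the scattering-out and scattering-in rates gives
the final slope of the decay. At temperatures comparable to the Fermi energy a
collision lasts about as long as the lifetime, and the whole function $F$ is
needed in place of a single rate.

\begin{thebibliography}{99}
\bibitem{VH} Here $\hat e\cdot u_p=2\hat e_1\sin p_1+2\hat e_2\sin p_2$. Up to
a weight bounded above and below, its distribution is a convolution of two
arcsine laws. The density is bounded below on its support, uniformly in
$\hat e$, which gives the condition on ${\rm Im}\,G$. The function $G$ is
bounded away from the van Hove values $\hat e\cdot(\pm2,\pm2)$, and it is at
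most logarithmic at these values if $\hat e_1\hat e_2\ne0$. Both components of
$u_k-(\pm2,\pm2)$ are nonzero. So $y$ crosses a van Hove value at finitely
many angles $\varphi_j$, transversally and with $\hat e_1\hat e_2\ne0$. Thus
$G_*$ grows at most as $|\ln|\varphi-\varphi_j||$.
\bibitem{LOO} L.H. Loomis, Trans. Am. Math. Soc. {\bf 53}, 239 (1943). If $m$
is a positive measure and $\pi^{-1}\int\eta\,m(dx)/(x^2+\eta^2)$ has a finite
limit as $\eta\to0^+$, then $m([-x,x])/2x$ has the same limit as $x\to0^+$.
\end{thebibliography}

\end{document}
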